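\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Qeff}{Q_{\mathrm{eff}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of equicontinuity]{A short proof of equicontinuity for the
one-point density of Hele-Shaw $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameur and Troedsson showed that the one-point densities of a planar Coulomb gas
in a Hele-Shaw potential are uniformly bounded on the microscopic scale, and
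uniformly Lipschitz when $\beta\ge 1/2$. We give a short, self-contained proof
of both results. The bound is obtained by conditioning on a particle at a point
of maximal density and applying Jensen's formula; no overcrowding estimate or
iteration over scales is needed. The Lipschitz estimate then follows from
Schwarz's lemma. The constants are explicit and polynomial in $\beta$. A
supplementary argument covers the range $\beta<1/2$.
\end{abstract}

\subjclass[2020]{82B21; 60K35}
\keywords{$\beta$-ensemble; Hele-Shaw potential; one-point density;
equicontinuity; Palm measure; Jensen's formula}

\maketitle

\section{Introduction and main results}

To extract microscopic limits of the density of a Coulomb gas, one needs bounds
on its size and on its oscillation which are uniform in the number of particles.
For Hele-Shaw potentials, such bounds were established by Ameur and Troedsson
\cite{AT}. The purpose of this note is to derive them by an elementary argument
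which takes place on a single scale.

The setting is that of \cite{AT}. Let $\Sigma\subset\C$ be compact, let $h$ be
harmonic near $\Sigma$, and let $\Delta>0$ be a constant. The external potential
is
\[
Q(z)=\Delta|z|^2+h(z)\quad (z\in\Sigma),\qquad\qquad
Q(z)=+\infty\quad(z\notin\Sigma).
\]
With $dA=\frac1\pi\,dx\,dy$ and $dA_n=(dA)^{\otimes n}$, the gas of $n$
particles at inverse temperature $\beta>0$ has the law
\[
d\Prob_n^\beta=\frac1{Z_n^\beta}e^{-\beta H_n}\,dA_n,\qquad
H_n=\sum_{i\ne j}\log\frac1{|z_i-z_j|}+n\sum_{j=1}^nQ(z_j).
\]
Its one-point function is
\begin{equation}\label{Rdef}
R_n^\beta(z)=\frac n{Z_n^\beta}\int_{\Sigma^{n-1}}
e^{-\beta H_n(z,z_2,\ldots,z_n)}\,dA_{n-1}(z_2,\ldots,z_n).
\end{equation}
This function is continuous and positive on $\Sigma$ and vanishes
elsewhere.\footnote{In \cite{AT}, $R_n^\beta(z)$ is defined as the limit, as
$\eps\to0$, of $\eps^{-2}$ times the expected number of particles within
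distance $\eps$ of $z$. This limit equals \eqref{Rdef} off $\partial\Sigma$. On
$\partial\Sigma$ the upper limit is at most \eqref{Rdef}, so our results hold
with either definition.}

The obstacle function $\check Q$ is the upper envelope of all subharmonic
functions $\psi$ on $\C$ such that
\begin{equation}\label{obst}
\psi\le Q\quad\text{on }\C,\qquad
\psi(z)\le 2\log|z|+\bigO(1)\quad (z\to\infty).
\end{equation}
We put $\Qeff=Q-\check Q\ge0$. The droplet $S$ is the support of the equilibrium
measure of $Q$, see \cite{ST}. We keep the standing assumptions of \cite{AT}:
for some fixed $\Delta_0,\eta_0>0$,
\begin{equation}\label{ass}
S=\{\Qeff=0\},\qquad \dist(S,\C\setminus\Sigma)\ge2\eta_0,\qquad
\Delta\ge\Delta_0.
\end{equation}
Nothing else about $S$ will be used. Our estimates are expressed in terms of the
length
\[
r=\min\Big\{\eta_0,\frac1{\sqrt{n\Delta}}\Big\},
\]
which is the microscopic scale $1/\sqrt{n\Delta}$ once $n$ is large.

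\begin{thm}[Upper bound]\label{upper}
For all $n\ge1$, $\beta>0$ and $z\in\C$,
\[
R_n^\beta(z)\le 4(1+\beta)\,r^{-2}\,e^{-n\beta\Qeff(z)}.
\]
\end{thm}

Let $\Sigma_0$ be the set of points of $\Sigma$ at distance at least $\eta_0$
from $\partial\Sigma$.

\begin{thm}[Equicontinuity]\label{equi}
For all $n\ge1$, $\beta\ge1/2$ and $z,w\in\Sigma_0$,
\[
|R_n^\beta(z)-R_n^\beta(w)|\le 32\beta(1+\beta)\,r^{-3}\,|z-w|.
\]
\end{thm}

These statements contain Theorems 1.1 and 1.2 of \cite{AT}, which read as
follows.

\begin{cor}\label{ATcor}
There is a constant $C=C(\Delta_0,\eta_0)$ such that
\begin{align*}
R_n^\beta(z)&\le C^\beta(1+\beta^{-2})\,n\Delta\,
\min\{1,ne^{-n\beta\Qeff(z)}\},&&(\beta>0,\ z\in\C),\\
|R_n^\beta(z)-R_n^\beta(w)|&\le C^\beta(n\Delta)^{3/2}|z-w|,
&&(\beta\ge1/2,\ z,w\in\Sigma_0).
\end{align*}
\end{cor}

\begin{proof}
We have $r^{-2}\le Kn\Delta$ with $K=\max\{1,1/(\Delta_0\eta_0^2)\}$. If
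$\beta\le1/(2\sqrt K)$ then $4K\le\beta^{-2}$, and otherwise
$4K\le(4K)^{2\sqrt K\beta}$. Since $1+\beta\le e^\beta$, Theorem \ref{upper}
gives the first bound with $C=e(4K)^{2\sqrt K}$. For $\beta\ge1/2$ we have
$32K^{3/2}\beta(1+\beta)\le(32eK^{3/2})^{2\beta}$, so Theorem \ref{equi} gives
the second bound.
\end{proof}

\begin{rem}
The same computation shows that the minimum in the first bound can be replaced
by $e^{-n\beta\Qeff(z)}$, as was conjectured in \cite{AT}. An estimate of this
type, with a constant of the form $C^{1+\beta}$, was proved by Thoma
\cite[Theorem 3]{Th2} for a class of $C^2$ potentials.
\end{rem}

The idea behind Theorem \ref{upper} is as follows. A particle placed at a point
$p$ of maximal density cannot have many close neighbours on average, for they
would push it away and make the density larger on some circle about $p$. On the
other hand, if a particle at $p$ typically has few close neighbours, then the
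density at $p$ cannot be large, because the probability that a given disc is
occupied is at most one.

\subsection{Earlier work}
The uniform bound in \cite{AT} is an adaptation of Thoma's proof in \cite{Th}.
Whole clusters of particles are spread out by isotropic averaging, a method
which originates in \cite{L}. The resulting inequality is iterated from the
microscopic to the macroscopic scale, which gives an overcrowding estimate, and
the tail probabilities are then summed. Exterior decay is obtained as in
\cite{A2}, and equicontinuity from a Bernstein inequality for random Lagrange
polynomials, cf.\ \cite{AR}. The later paper \cite{Th2}, which treats all
dimensions $d\ge2$, obtains its density bound from a maximum principle, an
exponential moment estimate for particle counts, and a separate analysis at
infinity.

Several of our ingredients come from this circle of ideas. The identity
\eqref{move} below is from \cite{A1}, where the use of $L^{2\beta}$-norms of
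Lagrange polynomials is traced to \cite{CMMO}. Lemma \ref{jensen} is isotropic
averaging of a single particle, with the gain from repulsion retained as in
\cite{Th2}; its zero-temperature ancestor is Lieb's separation argument, see
\cite{NS}. Lemma \ref{maxp} is a planar form of the maximum principle of
\cite{Th2}, with a different proof. Cauchy estimates for weighted polynomials
are used in \cite{A1,AR,AT}.

The simplification comes from two steps. First, we condition at a maximum point
and use the counting inequality of Lemma \ref{count}; this replaces all tail
estimates for particle counts. Second, we average the Lagrange polynomial
\emph{before} estimating its oscillation, so that only one deterministic
holomorphic function has to be considered.

\subsubsection*{Further results}
In Section \ref{concl} we prove a Lipschitz estimate for $0<\beta<1/2$, a range
which is not covered in \cite{AT}. This is not needed for the results above.

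\subsubsection*{Notational remark}
We abbreviate $R=R_n^\beta$ and put $M=\max_\Sigma R$. The closed disc with
center $p$ and radius $s$ is denoted $D(p,s)$. ``Jensen's inequality'' refers to
convexity, and ``Jensen's formula'' to the circular means of $\log|q|$ for a
polynomial $q$.

\subsubsection*{Plan of this paper}
Section \ref{cond} contains two lemmas on the conditioned gas. Theorem
\ref{upper} is proved in Section \ref{secup} and Theorem \ref{equi} in Section
\ref{seceq}. Section \ref{concl} discusses the dependence on $\beta$.

\section{Conditioning on a particle}\label{cond}

Fix $p\in\Sigma$. Let $\Prob_p$ be the law of $(z_2,\ldots,z_n)$ given that
$z_1=p$ (the Palm measure), that is,
\[
d\Prob_p=\frac n{Z_n^\beta R(p)}\,e^{-\beta H_n(p,z_2,\ldots,z_n)}\,dA_{n-1},
\]
and write $\E_p$ for the corresponding expectation. Since $\Prob_p$ has compact
support and a bounded density, the random variables $\log|z-z_j|$ and
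$\prod_{j\ge2}|p-z_j|^{-1}$ are integrable. Let $N(s)$ be the number of points
among $z_2,\ldots,z_n$ which lie in $D(p,s)$, and put
\[
q(z)=\prod_{j=2}^n\frac{z-z_j}{p-z_j},\qquad
\ell(z)=q(z)\,e^{-n(Q(z)-Q(p))/2}.
\]
(If $n=1$, then $q=1$ and $N(s)=0$.) The weighted Lagrange polynomial $\ell$
measures the effect of moving the first particle from $p$ to $z$:
\begin{equation}\label{move}
e^{-\beta H_n(z,z_2,\ldots,z_n)}
=|\ell(z)|^{2\beta}\,e^{-\beta H_n(p,z_2,\ldots,z_n)}.
\end{equation}
Integration over $z_2,\ldots,z_n$ gives
\begin{equation}\label{ratio}
\E_p\big[|\ell(z)|^{2\beta}\big]=\frac{R(z)}{R(p)}.
\end{equation}

\begin{lem}\label{count}
For every $s>0$,
\[
R(p)\,\E_p\Big[\frac1{1+N(s)}\int_{D(p,s)}|\ell|^{2\beta}\,dA\Big]\le1.
\]
\end{lem}

\begin{proof}
Put $D=D(p,s)$. By \eqref{move}, the left hand side is the
$\Prob_n^\beta$-expectation of $n\1_D(z_1)/(1+N(s))$. If $z_1\in D$, then
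$1+N(s)$ is the total number of particles in $D$. So by symmetry the left hand
side is the expectation of
\[
\sum_{j=1}^n\frac{\1_D(z_j)}{\#\{k\,;\,z_k\in D\}},\qquad(0/0:=0).
\]
This sum equals $1$ if $D$ contains a particle, and $0$ otherwise.
\end{proof}

Write $\langle f\rangle_s$ for the mean value of $f$ over the circle $|z-p|=s$.

\begin{lem}\label{jensen}
If $D(p,s)\subset\Sigma$, then $\Prob_p$-almost surely
\[
\big\langle|\ell|^{2\beta}\big\rangle_s\ge 4^{\beta N(s/2)}\,e^{-\beta s^2/r^2}.
\]
\end{lem}

\begin{proof}
We have $\langle Q\rangle_s-Q(p)=\Delta s^2$, since $h$ is harmonic, and
$n\Delta\le r^{-2}$. Hence Jensen's formula gives
\[
\big\langle\log|\ell|^2\big\rangle_s
=\sum_{j=2}^n\log^+\frac{s^2}{|z_j-p|^2}-n\Delta s^2
\ge N(s/2)\log4-\frac{s^2}{r^2}.
\]
Now multiply by $\beta$, exponentiate, and use Jensen's inequality.
\end{proof}

\section{Upper bound}\label{secup}

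We first locate the maximum of $R$, using only the definition of $\check Q$.

\begin{lem}\label{maxp}
For all $p\in\C$ we have $R(p)\le Me^{-n\beta\Qeff(p)}$.
\end{lem}

\begin{proof}
We may assume that $p\in\Sigma$. Put $v(z)=\E_p[\log|q(z)|^2]$. Up to an
additive constant, $v(z)$ is the integral of $\log|z-\zeta|^2$ against a
compactly supported positive measure of mass $n-1$. Thus $v$ is subharmonic, and
$v(z)\le2(n-1)\log|z|+\bigO(1)$ at infinity. Also $v(p)=0$. By \eqref{ratio} and
Jensen's inequality, for $z\in\Sigma$,
\begin{equation}\label{logineq}
\beta v(z)-n\beta(Q(z)-Q(p))\le\log\frac{R(z)}{R(p)}\le\log\frac M{R(p)}.
\end{equation}
Therefore $\psi=Q(p)+\frac1nv-\frac1{n\beta}\log\frac M{R(p)}$ satisfies
\eqref{obst}. It follows that $\psi(p)\le\check Q(p)$, which is the asserted
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{maxp} it suffices to show that
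\begin{equation}\label{Mbound}
M\le4(1+\beta)\,r^{-2}.
\end{equation}
Choose $p\in\Sigma$ with $R(p)=M$. The same lemma forces $\Qeff(p)=0$, so
$D(p,2r)\subset\Sigma$ by \eqref{ass}.

Since $p$ is a maximum point, \eqref{ratio} shows that
$\E_p[|\ell(z)|^{2\beta}]\le1$ for all $z$. We average this over the circle of
radius $2r$. Lemma \ref{jensen} and Jensen's inequality give
\[
1\ge e^{-4\beta}\,\E_p\big[4^{\beta N(r)}\big]
\ge e^{-4\beta}\,4^{\beta\E_p[N(r)]},
\qquad\text{so}\qquad \E_p[N(r)]\le\frac4{\log4}<3.
\]
Next we apply Lemma \ref{jensen} to the radii $s\le r$, discarding the factor
$4^{\beta N(s/2)}$:
\[
\int_{D(p,r)}|\ell|^{2\beta}\,dA\ge\int_0^r2s\,e^{-\beta s^2/r^2}\,ds
=r^2\,\frac{1-e^{-\beta}}\beta\ge\frac{r^2}{1+\beta}.
\]
Inserting these two estimates in Lemma \ref{count}, and using that $1/(1+x)$ is
convex for $x\ge0$, we obtain
\[
1\ge\frac{Mr^2}{1+\beta}\,\E_p\Big[\frac1{1+N(r)}\Big]
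\ge\frac{Mr^2}{1+\beta}\cdot\frac1{1+\E_p[N(r)]}\ge\frac{Mr^2}{4(1+\beta)}.
\]
This is \eqref{Mbound}.
\end{proof}

\section{Equicontinuity}\label{seceq}

\begin{proof}[Proof of Theorem \ref{equi}]
Put $u=R^{1/(2\beta)}$ and $m=M^{1/(2\beta)}$. Fix $p\in\Sigma_0$, so that
$D(p,r)\subset\Sigma$, and write $t=|z-p|/r$. Since $h$ is harmonic, there is a
holomorphic function $\Phi$ near $D(p,r)$ with $\Phi(p)=0$ and
\begin{equation}\label{Phi}
Q(z)-Q(p)=\Delta|z-p|^2+\re\Phi(z),\qquad z\in D(p,r).
\end{equation}
The coefficients of $q$ are integrable, so $\E_p[q(z)]$ is a polynomial, and
\[
G(z)=u(p)\,\E_p[q(z)]\,e^{-n\Phi(z)/2}
\]
is holomorphic near $D(p,r)$, with $G(p)=u(p)$. As $2\beta\ge1$, Jensen's
inequality and \eqref{ratio} give $|\E_p[\ell(z)]|\le u(z)/u(p)$. Hence, for
$t\le1$,
\[
|G(z)|=u(p)\,|\E_p[\ell(z)]|\,e^{n\Delta|z-p|^2/2}\le u(z)\,e^{t^2/2}
\le\sqrt e\,m.
\]
By Schwarz's lemma, $|G(z)-G(p)|\le2\sqrt e\,mt$. Consequently
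\[
u(z)\ge e^{-t^2/2}|G(z)|\ge u(p)-\tfrac12mt^2-2\sqrt e\,mt\ge u(p)-4mt.
\]
The inequality $u(z)\ge u(p)-4mt$ is trivially true for $t>1$ as well. Applying
it with each of two given points as the center, we find
\[
|u(z)-u(w)|\le4m\,|z-w|/r,\qquad z,w\in\Sigma_0.
\]
The function $x^{2\beta}$ has Lipschitz constant $2\beta m^{2\beta-1}$ on
$[0,m]$. Thus $|R(z)-R(w)|\le8\beta M|z-w|/r$, and \eqref{Mbound} completes the
proof.
\end{proof}

\section{Concluding remarks}\label{concl}

\subsection{Large $\beta$}
In a bound valid for all $n$, the linear growth in $\beta$ in Theorem
\ref{upper} cannot be improved. Indeed, take $n=1$ and $Q=|z|^2$ on
$\Sigma=D(0,3)$, with $\eta_0=1$. Then $r=1$ and
$R(0)=\beta/(1-e^{-9\beta})>\beta$.

\subsection{Small $\beta$}
For $\beta<1/2$ the inequality $|\E_p[\ell(z)]|\le u(z)/u(p)$ is no longer
available, but we can average $\log|\ell|$ instead of $\ell$. (Related
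regularity estimates for the two-point function, also based on subharmonicity,
appear in \cite[Lemmas 5.8 and 5.9]{BL}.)

\begin{thm}\label{small}
For all $n\ge1$, $0<\beta\le1/2$ and $z,w\in\Sigma_0$,
\[
|R_n^\beta(z)-R_n^\beta(w)|\le700\,r^{-3}|z-w|.
\]
\end{thm}

\begin{proof}
Fix $p\in\Sigma_0$ and put $\Lambda=1+\log(M/R(p))$, $D'=D(p,r/4)$ and
$t=|z-p|/r$. Let $R^p$ be the one-point function of $z_2,\ldots,z_n$ under
$\Prob_p$. We begin by bounding $R^p$ on $D'$.

By Lemma \ref{jensen} with $s=r$ and \eqref{ratio}, we have
$\E_p[4^{\beta N(r/2)}]\le e^\beta M/R(p)\le e^\Lambda$. Hence
$\beta\,\E_p[N(r/2)]\le\Lambda$. Now let $a\in D'$. The density of $\Prob_p$,
multiplied by $e^{\beta|z_2-a|^2/r^2}$, is logarithmically subharmonic in $z_2$
in the interior of $\Sigma$. We apply the sub-mean value inequality on
$D(a,r/4)\subset D(p,r/2)$ and integrate over the other variables, obtaining
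\begin{equation}\label{Rp}
\beta R^p(a)\le16e^{\beta/16}r^{-2}\,\beta\,\E_p[N(r/2)]\le17\Lambda r^{-2},
\qquad a\in D'.
\end{equation}

With $v$ as in \eqref{logineq} and $\Phi$ as in \eqref{Phi}, put
$V=\beta v-n\beta\re\Phi$. Then $V(p)=0$ and
\begin{equation}\label{Vineq}
V(z)-\beta t^2\le\log\frac{R(z)}{R(p)}\le\Lambda-1,\qquad t\le1.
\end{equation}
In particular $V\le\Lambda$ on $D'$. We split $V=V_1+V_2$, where
\[
V_1(z)=\beta\int_{D'}\log\Big|\frac{z-\zeta}{p-\zeta}\Big|^2R^p(\zeta)\,dA(\zeta)
\]
and $V_2$ is harmonic in the interior of $D'$, with $V_2(p)=0$. Since
$\int_{D'}|z-\zeta|^{-1}\,dA(\zeta)\le r/2$ for all $z$, \eqref{Rp} gives
$|\nabla V_1|\le17\Lambda/r$, whence $|V_1|\le17\Lambda t$. So $V_2\le6\Lambda$
on $D'$, and Harnack's inequality for $6\Lambda-V_2$ yields
\[
V_2(z)\ge-6\Lambda\,\frac{8t}{1-4t}\ge-96\Lambda t,\qquad t\le1/8.
\]
By \eqref{Vineq}, $R(z)\ge R(p)e^{-114\Lambda t}$ for $t\le1/8$. As
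$R(p)\Lambda\le M$, it follows that
\[
R(p)-R(z)\le114Mt,
\]
and this is trivially true for $t>1/8$. Finally, $M\le6r^{-2}$ by
\eqref{Mbound}, and the theorem follows by symmetry.
\end{proof}

Theorems \ref{upper}, \ref{equi} and \ref{small} allow us to apply the
Arzel\`a--Ascoli theorem at every temperature. For fixed $Q$, $\beta>0$ and
$p\in S$, each subsequence of the rescaled densities
$(n\Delta)^{-1}R_n^\beta(p+z/\sqrt{n\Delta})$ has a further subsequence which
converges locally uniformly on $\C$ to a bounded Lipschitz function.

\end{document}
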